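# An elementary computation of the category and topological complexity of no-$k$-equal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, León-Medina and Roque computed the Lusternik–Schnirelmann category and the topological complexities of the space of $n$ points on a line, no $k$ of which coincide. We give a short proof that uses neither the cohomology of this space nor a cell structure on it. For the upper bounds, we cover the space by $\lfloor n/k\rfloor+1$ explicit open sets and contract each along two straight segments. For the lower bounds, we use a product of spheres and a cyclic shift of the labels. The proof also gives optimal motion planners for all $n>k$.

## 1. Introduction

Fix $k\ge 3$ and $n\geq 1$, and put
$$X=\operatorname{Conf}_k(\mathbb R,n)=\{x\in\mathbb R^n:\text{ no $k$ coordinates of $x$ are equal}\},\qquad q=\lfloor n/k\rfloor .$$

Let $Y$ be a path-connected space. Its category $\operatorname{cat}Y$ is the least $N$ such that $Y$ is covered by $N+1$ open sets whose inclusions into $Y$ are null-homotopic. For $s\ge2$, $\operatorname{TC}_s(Y)$ is the least $N$ such that $Y^s$ is covered by $N+1$ open sets on each of which the $s$ projections to $Y$ are homotopic to one another. Such homotopies amount to a continuous choice of a path through $s$ given points, so this is the usual definition [4, 10], in its reduced form. In particular, $\operatorname{TC}=\operatorname{TC}_2$.

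**Theorem** ([6, Theorem 1.1 and Corollary 4.1]). *We have $\operatorname{cat}X=\lfloor n/k\rfloor$, and for every $s\ge 2$,*
$$\operatorname{TC}_s(X)=\begin{cases}0,& n<k,\\ s-1,& n=k,\ k\text{ odd},\\ s,& n=k,\ k\text{ even},\\ s\lfloor n/k\rfloor,& n>k.\end{cases}$$

The hypothesis $k\ge3$ is the standing assumption of [6]. The case $k=3$ computes these invariants for Khovanov's pure planar braid groups, for which $X$ is a classifying space [8].

### Previous work

The only earlier proof I know is that of González, León-Medina and Roque [6]; I refer throughout to its arXiv version. It has three main ingredients.

1. The upper bounds use the minimal cell structure on $X$ that Severs and White [11] obtained by discrete Morse theory. This is combined with the bound on category in terms of dimension and connectivity.
2. The lower bounds use the presentation and additive basis of $H^*(X)$ due to Baryshnikov [1] and Dobrinskaya–Turchin [3].
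3. A rewriting argument of several pages shows, in that basis, that a product of $2q$ zero-divisors is nonzero. The case where $k$ divides $n$ needs a separate analysis.

The paper [6] also describes optimal motion planners for $k=3$ and small $n$. Its sequel [5] treats points in $\mathbb R^d$, $d\ge2$, for a range of parameters, again using the cohomology ring.

### What is new

The proof below removes all three ingredients.

- Section 2 replaces the first by an explicit cover of $X$. This is the main new construction. For every $n>k\ge3$ it gives an optimal motion planner whose paths consist of at most four straight segments.
- Section 3 replaces the other two by the observation that certain maps factor through a half-space. The argument is the same for all $n>k$ and all $s$.

The general strategy of Section 3 has precedents. Lower bounds for $\operatorname{TC}$ by the category of a product of two spaces mapping to $X$ are due to Grant, Lupton and Oprea [7]. Lower bounds from pairs of "disjoint" tori go back to Farber; see Knudsen [9, §2] and Wawrykow [12]. For $k=3$, our product of spheres is the cabling construction credited to Mostovoy in [6, Remark 1.3]. Shifting labels by one appears in the choice of zero-divisors in [6] and, as I recall, in [5]. No result of these papers is used.

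Apart from the homotopy invariance of $\operatorname{TC}_s$, we quote only two classical facts about spheres.

**(A)** A product of $N$ spheres of positive dimension has category at least $N$. This is the cup-length bound [2, Chapter 1].

**(B)** For $d\ge1$, $\operatorname{TC}_s(S^d)$ is $s-1$ if $d$ is odd and $s$ if $d$ is even [4, Theorem 8], [10].

As in [6], fact (B) is needed only for $n=k$, when $X$ is homotopy equivalent to a sphere.

In Sections 2 and 3 we assume $n\ge k$.

## 2. Upper bounds

Fix a point $v\in\mathbb R^n$ whose coordinates are linearly independent over $\mathbb Q$, for example the logarithms of the first $n$ primes.

**Proposition 1.** *There are open sets $U_0,\dots,U_q$ covering $X$, and continuous maps $f_m\colon U_m\to X$, such that the segments $[x,f_m(x)]$ and $[f_m(x),v]$ lie in $X$ for every $x\in U_m$. In particular, $X$ is path-connected and $\operatorname{cat}X\le q$.*

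The idea is to move all but at most $k-3$ of the coordinates to integers. From there, the straight segment to $v$ cannot meet a $k$-fold collision.

*Proof.* For $a\in\mathbb R^n$, write $a_{(1)}\le\dots\le a_{(n)}$ for its coordinates in increasing order. Each $a_{(l)}$ is a continuous function of $a$. Coordinates are always counted with multiplicity. Note that
$$x\in X\iff x_{(l)}<x_{(l+k-1)}\quad\text{for all }1\le l\le n-k+1. \tag{1}$$

**Step 1: the cover.** Define continuous functions of $x\in X$ by
$$\varepsilon=\tfrac12\min_l\big(x_{(l+k-1)}-x_{(l)}\big)>0,\qquad p_j=x_{(jk)}\quad(1\le j\le q),$$
$$d_i=\min\{\varepsilon,\ |x_i-p_1|,\dots,|x_i-p_q|\}\quad(1\le i\le n).$$
Call the $p_j$ *pivots*. They are at least $2\varepsilon$ apart.

At least $q$ of the $d_i$ are zero. An open interval of length $2\varepsilon$ contains at most $k-1$ coordinates of $x$, so at most $q(k-1)$ of the $d_i$ are less than $\varepsilon$. Put
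$$r_m=d_{(q+m(k-2))}\quad(0\le m\le q),\qquad r_{q+1}=\varepsilon .$$
Then $0=r_0\le r_1\le\dots\le r_{q+1}=\varepsilon$. Since $\varepsilon>0$, the open sets
$$U_m=\{x\in X: r_m<r_{m+1}\},\qquad 0\le m\le q,$$
cover $X$. Moreover, for each $m$,
$$\text{at most $k-3$ of the $d_i$ lie strictly between $r_m$ and $r_{m+1}$.}\tag{2}$$
For $m<q$, this holds because the ranks defining $r_m$ and $r_{m+1}$ differ by $k-2$. For $m=q$, no $d_i$ lies strictly between $r_q=d_{(q(k-1))}$ and $\varepsilon$, since otherwise $q(k-1)+1$ of them would be less than $\varepsilon$.

**Step 2: the map $f_m$.** For $x\in U_m$ and $u\in\mathbb R$, put
$$g(u)=\min\Big\{1,\ \max\Big\{0,\ \frac{u-r_m}{r_{m+1}-r_m}\Big\}\Big\},\qquad h(u)=g(u)-g(-u).$$
The function $h$ is jointly continuous in $x$ and $u$, and nondecreasing in $u$. It equals $0$ when $|u|\le r_m$, and $\pm1$ when $\pm u\ge r_{m+1}$. Define $y=f_m(x)$ by
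$$y_i=\varphi(x_i),\qquad\text{where }\ \varphi(u)=\sum_{j=1}^q h(u-p_j).$$

If $y_i$ is not an integer, then $r_m<|x_i-p_j|<r_{m+1}\le\varepsilon$ for some $j$. This $p_j$ is the pivot nearest to $x_i$, so $d_i=|x_i-p_j|$. By (2),
$$\text{at most $k-3$ coordinates of $y$ are not integers.}\tag{3}$$

**Step 3: the segment $[x,y]$ lies in $X$.** Since $\varphi$ is nondecreasing, a permutation that sorts $x$ also sorts $y$, and hence sorts every point of $[x,y]$. By (1), it therefore suffices to show that $\varphi(x_{(l)})<\varphi(x_{(l+k-1)})$ for each $l$.

One of the $k$ numbers $l,\dots,l+k-1$ is a multiple $jk$ of $k$, and $1\le j\le q$. Thus $x_{(l)}\le p_j\le x_{(l+k-1)}$. The two outer terms are at least $2\varepsilon$ apart, so one of them is at distance at least $\varepsilon\ge r_{m+1}$ from $p_j$. Hence
$$h(x_{(l+k-1)}-p_j)-h(x_{(l)}-p_j)\ge1 .$$
The other summands of $\varphi$ are nondecreasing, which gives the required strict inequality.

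**Step 4: the segment $[y,v]$ lies in $X$.** We know that $y\in X$. Suppose that $(1-t)y+tv$ has $k$ equal coordinates for some $0<t\le1$. By (3), among these $k$ indices there are three, say $a,b,c$, for which $y_a,y_b,y_c$ are integers. Then
$$(1-t)(y_a-y_b)=t(v_b-v_a)\neq0,\qquad (1-t)(y_a-y_c)=t(v_c-v_a)\ne0 .$$
Dividing shows that $(v_b-v_a)/(v_c-v_a)$ is rational. This contradicts the choice of $v$. ∎

*Example.* Let $k=3$ and $x=(0,4,5,9,12,13)$. The pivots are $5$ and $13$. We have $\varepsilon=2$ and $(r_0,r_1,r_2,r_3)=(0,1,1,2)$. So $x\in U_0\cap U_2$, with $f_0(x)=(-2,-2,-1,0,0,1)$ and $f_2(x)=(-2,-1,-1,0,1,1)$.

**Corollary 2.** $\operatorname{TC}_s(X)\le sq$.

This is an instance of the standard inequality $\operatorname{TC}_s\le s\operatorname{cat}$. We include the usual argument because it makes the motion planner explicit.

*Proof.* Put $w_m=r_{m+1}-r_m\geq 0$, so that $U_m=\{w_m>0\}$. For $a\in\{0,\dots,q\}^s$, put $|a|=\sum_i a_i$ and
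$$w_a(x^1,\dots,x^s)=\prod_{i=1}^s w_{a_i}(x^i).$$
Let $W_a\subset X^s$ be the open set where $w_a>0$ and $w_a>w_b$ for all $b\ne a$ with $|b|=|a|$.

These sets cover $X^s$. Indeed, given a point, let $a_i$ be the largest index $m$ that maximizes $w_m(x^i)$. Then $w_a>0$. Any $b\neq a$ with $|b|=|a|$ has $b_i>a_i$ for some $i$, so $w_b<w_a$.

For $0\le l\le sq$, the set $V_l=\bigcup_{|a|=l}W_a$ is a disjoint union of open sets $W_a\subset U_{a_1}\times\dots\times U_{a_s}$. By Proposition 1, each projection $V_l\to X$ is homotopic to the constant map $v$. ∎

For $s=2$, this is a motion planner with the $2q+1$ domains $V_0,\dots,V_{2q}$. It joins a pair $(x,x')\in W_{(m,m')}$ by the polygonal path
$$x\to f_m(x)\to v\to f_{m'}(x')\to x'. \tag{4}$$

## 3. Lower bounds

**Proposition 3.** *We have $\operatorname{cat}X\ge q$. If $n>k$, then $\operatorname{TC}_s(X)\ge sq$ for all $s\geq 2$.*

*Proof.* **Step 1: a product of spheres is a retract of $X$.** Let $\mathbf 1=(1,\dots,1)\in\mathbb R^k$, and let $\Delta=\mathbb R\mathbf 1$ be the diagonal. Let $S\cong S^{k-2}$ be the unit sphere of $\Delta^\perp$. Let $\nu\colon\mathbb R^k\setminus\Delta\to S$ be orthogonal projection to $\Delta^\perp$ followed by normalization.

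Put $T=S^q$, and define $\alpha\colon T\to X$ and $\rho\colon X\to T$ by
$$\alpha(z_1,\dots,z_q)=(z_1+3\cdot\mathbf 1,\ z_2+6\cdot\mathbf 1,\ \dots,\ z_q+3q\cdot\mathbf 1,\ 0,\dots,0),$$
$$\rho(x)=\big(\nu(x_1,\dots,x_k),\ \dots,\ \nu(x_{(q-1)k+1},\dots,x_{qk})\big).$$
The coordinates of $\alpha(z)$ with labels in the block $B_j=\{(j-1)k+1,\dots,jk\}$ lie in $[3j-1,3j+1]$ and are not all equal. These intervals are disjoint and miss $0$, and there are only $n-qk<k$ trailing zeros. So $\alpha$ does take values in $X$.

Clearly $\rho\alpha=\mathrm{id}_T$. If the inclusion of $U\subset X$ is null-homotopic, then so is the inclusion of $\alpha^{-1}(U)\subset T$, which factors through it. Hence $\operatorname{cat}X\ge\operatorname{cat}T\ge q$ by (A).

**Step 2: shifting the labels.** Now let $n>k$. Let $\sigma\colon X\to X$ be the homeomorphism $\sigma(x)=(x_2,\dots,x_n,x_1)$. We claim that
$$\rho\sigma\alpha\quad\text{and}\quad\rho\sigma^{-1}\alpha\quad\text{are null-homotopic maps }T\to T. \tag{5}$$

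It suffices to check each component $T\to S$. The $j$-th component of $\rho\sigma^{\pm1}\alpha$ applies $\nu$ to the coordinates of $\alpha(z)$ with labels in $B_j\pm1$, taken modulo $n$. Since $1<k<n$, this set contains both a label in $B_j$ and a label outside $B_j$.

The two corresponding coordinates of $\alpha(z)$ stay in disjoint intervals, so they are in the same strict order for all $z$. The component therefore factors through a half-space $\{u\in\mathbb R^k:u_a<u_b\}\subset\mathbb R^k\setminus\Delta$. This half-space is convex, which proves (5).

**Step 3: pulling back a motion planner.** Consider the map
$$F=\alpha\times\sigma\alpha\times\dots\times\sigma\alpha\colon\ T^s\to X^s .$$
Let $V\subset X^s$ be an open set on which the $s$ projections are homotopic. Put $W=F^{-1}(V)$, and let $\pi_1,\dots,\pi_s\colon W\to T$ be the projections. Then $\alpha\pi_1\simeq\sigma\alpha\pi_i$ for every $i\ge2$. Composing with $\rho$ and with $\rho\sigma^{-1}$ gives
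$$\pi_1\simeq(\rho\sigma\alpha)\pi_2,\qquad \pi_i\simeq(\rho\sigma^{-1}\alpha)\pi_1\quad(i\ge2).$$
By (5), every $\pi_i$ is null-homotopic. So the inclusion $W\subset T^s$ is null-homotopic.

Thus a cover of $X^s$ as in the definition of $\operatorname{TC}_s$ pulls back to a cover of $T^s$ as in the definition of category. Since $T^s$ is a product of $sq$ spheres of dimension $k-2\geq 1$, fact (A) gives $\operatorname{TC}_s(X)\ge\operatorname{cat}T^s\ge sq$. ∎

## 4. Proof of the theorem

If $n<k$, then $X=\mathbb R^n$ is contractible and all the invariants vanish.

If $n\ge k$, Propositions 1 and 3 give $\operatorname{cat}X=q$.

If $n=k$, then $X=\mathbb R^k\setminus\Delta\cong S^{k-2}\times(0,\infty)\times\mathbb R$, and (B) gives the stated value of $\operatorname{TC}_s(X)$.

If $n>k$, Corollary 2 and Proposition 3 give $\operatorname{TC}_s(X)=sq$. In particular, the motion planner (4) is optimal. ∎
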